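# Fourier extension on general two- and three-dimensional domains in nearly linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourier extension approximates a function on an irregular domain by a Fourier series with $N$ terms on a surrounding box. It requires solving a severely ill-conditioned least squares problem. Matthysen and Huybrechs solved this problem in $O(N^2\log^2N)$ operations in the plane, and a recent hierarchical solver lowers the exponent to $3/2$. We give a deterministic algorithm that uses $N\operatorname{polylog}(N/\varepsilon)$ operations, where $\varepsilon$ is the regularization parameter. It applies to every Lipschitz domain in two or three dimensions, and also to domains with cusps and to planar fractals such as the Koch snowflake. The main ingredient is a preconditioner with polylogarithmic condition number for every sampling set. A second algorithm runs in nearly linear time for every sampling set in every dimension, at the price of a fraction $o(1)$ of extra modes.

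## 1. The problem and the results

### 1.1 Setting

Fix $d\ge2$ and $\theta\in(0,\frac12)$. Let $m,n$ be integers with $\theta m\le n\le(1-\theta)m$. Put $N=n^d$, $G=\mathbb Z_m^d$ and $e(t)=e^{2\pi it}$. Let
$$V_1=\operatorname{span}\{e(kx/m):1\le k\le n\}\subset\ell^2(\mathbb Z_m),\qquad V=V_1^{\otimes d}\subset \ell^2(G).$$
Any translate of this frequency box reduces to it by modulating the data. The orthogonal projection $P$ onto $V$ can be applied by FFT. We write $\|\cdot\|$ for the norm of $\ell^2(G)$ and $\|\cdot\|_X$ for its restriction to a set $X$.

Let $\Omega\subset G$ be the set of grid points in the domain. Let $y$ be the data on $\Omega$, extended by zero, and let $0<\varepsilon\le\frac12$. The regularized Fourier extension problem is to minimize
$$J(f)=\|f-y\|_\Omega^2+\varepsilon^2\|f\|^2,\qquad f\in V. \tag{1}$$
In Fourier coefficients this is $\|Aa-y\|^2+\varepsilon^2\|a\|^2$, where $A$ is the submatrix of the unitary DFT studied in [1]. The minimizer $f_*$ satisfies
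$$\|f_*-y\|_\Omega\le\inf_{v\in V}\big(\|v-y\|_\Omega+\varepsilon\|v\|\big).$$
This is also the standard guarantee for the truncated SVD [4, 6]. One typically takes $\varepsilon$ near machine precision, so the cost should depend on $\varepsilon$ only through $\log(1/\varepsilon)$.

Put
$$w=1_\Omega+\varepsilon^2,\qquad \|f\|_w^2=\sum_xw(x)|f(x)|^2,\qquad Tf=P(wf)\quad(f\in V).$$
Then $Tf_*=Py$ and $J(f)=J(f_*)+\|f-f_*\|_w^2$. Pointwise minimization gives
$$J(f)\ge\tfrac12\varepsilon^2\|y\|^2\quad\text{for all }f. \tag{2}$$

### 1.2 Previous results

In one dimension, Lyon [3] and Matthysen and Huybrechs [2] obtained $O(N\log^2N)$ algorithms. These extend to product domains.

For general domains, the method of [1], later developed into the AZ algorithm [4], costs about $Nr^2$. Here $r$ is the size of the *plunge region*, the number of singular values of $A$ in $(\varepsilon,1-\varepsilon)$. Up to logarithms $r$ has order $n^{d-1}$, and sharp bounds for the continuous analogue are now known [11, 12]. Better plunge estimates therefore cannot make this method nearly linear.

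Conjugate gradients in exact arithmetic, spending a bounded number of steps on each plunge value, costs about $Nr$. Li and Liu [5] give a direct solver for arbitrary planar sample points. Up to logarithms, its setup costs $N^{3/2}$ and each later solve costs $N$.

For Lipschitz domains the total costs are as follows, ignoring logarithms.

| Method | $d=2$ | $d=3$ |
|---|---|---|
| Plunge projection and AZ [1, 4] | $N^2$ | $N^{7/3}$ |
| Conjugate gradients in exact arithmetic | $N^{3/2}$ | $N^{5/3}$ |
| Hierarchical direct solver [5] | $N^{3/2}$ | not treated |
| **This paper** | $N$ | $N$ |

There are also fast methods that construct an explicit continuation of smooth data [7, 8, 9] or a patchwise approximation [10]. They do not solve the least squares problem. To my knowledge, no nearly linear algorithm for (1) on general domains was known in any dimension $d\ge 2$.

### 1.3 New results

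Let $\Gamma$ be the set of $x\in G$ that have a nearest neighbour $x'$ with $1_\Omega(x')\ne1_\Omega(x)$. For $d-1\le D\le d$, call $\Omega$ *$(K,D)$-regular* if the following holds for all $1\le t\le S\le m$: the part of $\Gamma$ in any cube of side $S$ can be covered by $K(S/t)^D$ cubes of side $t$.

Suppose $\Omega=\{x:x/m\in\Omega_0\}$ and $\partial\Omega_0$ lies in finitely many Lipschitz graphs. Every point of $\Gamma$ is within one grid step of $m\,\partial\Omega_0$. Hence $\Omega$ is $(K,d-1)$-regular with $K$ independent of $m$. Corners, cusps and holes are allowed. The Koch snowflake has $D=\log4/\log3$, and every set is regular with $D=d$.

We count arithmetic operations, comparisons and evaluations of elementary functions. The notation $\tilde O$ hides a constant depending on $d,\theta,K$ and a power of $\log(n/\varepsilon)$ depending only on $d$.

**Theorem 1.** *Let $\Omega$ be $(K,D)$-regular. There is a deterministic algorithm with setup cost*
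$$\tilde O\big(n^d+n^{3(D-1)}\big)$$
*which then, for any $y$ and any $\eta\in(0,\frac12)$, computes $f\in V$ with $\|f-f_*\|_w\le\eta\|f_*\|_w$ in*
$$\tilde O\big((n^d+n^{2(D-1)})\log(1/\eta)\big)$$
*operations. In particular, the total cost is $\tilde O(N\log(1/\eta))$ for all Lipschitz domains in dimensions two and three, and for all planar domains with $D\le5/3$.*

Since $\|f-f_*\|\le\eta\|y\|/\varepsilon$, the coefficients themselves are also obtained to high accuracy at this cost.

The second theorem needs no geometric hypothesis. For an integer $1\le\Delta<n/2$, let $V^{(\Delta)}\subset V$ be the span of the frequencies in $\{\Delta+1,\dots,n-\Delta\}^d$.

**Theorem 2.** *For every $d$ and every $\Omega\subset G$, one can compute $f\in V$ with*
$$J(f)\le(1+\varepsilon)\min_{V^{(\Delta)}}J$$
*in $\tilde O((n/\Delta)^{2d}N)$ operations.*

With $\Delta\approx n/\log n$, the cost is $\tilde O(N)$ and $\dim V^{(\Delta)}=(1-o(1))N$.

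These are asymptotic operation counts. The logarithmic factors are large, and I give no rounding error analysis or implementation. For $d\ge4$, Theorem 1 improves the exponent of [1, 4], but its setup is not nearly linear.

### 1.4 Method

We expand in wave packets adapted to a Whitney decomposition of the frequency box, as Israel and Mayeli [13] do for counting eigenvalues. Only the packets that meet $\Gamma$ are difficult. Among them are long thin packets, which couple distant parts of the boundary and obstruct sparse elimination.

The new step removes almost all of these long packets stably in the norm $\|\cdot\|_w$. Near an end of the frequency interval, the band limit is a one-sided condition, so it survives multiplication by a bounded analytic function. We choose such a function that is tiny where a line crosses the boundary. Analytic cutoffs of this kind are familiar from the interpolation theory of Hardy spaces [17].

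What remains is a family of one-dimensional Toeplitz problems and one sparse system with small separators. We combine them by subspace correction [14] and factor the sparse system by nested dissection [15].

## 2. Wave packets

We may assume that $m$ is large. For real $x$ in the spatial variable, $|x|$ means the distance to $m\mathbb Z$. Put
$$p=\lceil C_0\log(m/\varepsilon)\rceil,\qquad \lambda=C_1p^2,$$
where $C_1$ is a large integer depending on $d$ and $\theta$.

The letter $\nu$ denotes a *negligible* quantity, meaning one bounded by $C(m/\varepsilon)^Ce^{-p}$ with $C$ independent of $C_0$. Its value may change from line to line. Sums of polynomially many negligible terms are negligible, and it does not matter which of our norms measures them. We choose $C_0$ last, so that each $\nu$ is smaller than any required fixed power of $\varepsilon/m$.

Choose $\alpha,\beta:\mathbb R\to[0,1]$ with
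$$\alpha^2+\beta^2=1,\qquad \alpha=0\text{ on }(-\infty,1],\qquad \beta=0\text{ on }[2,\infty),$$
and with $j$-th derivatives bounded by $C^{j+1}(j!)^2$. The sine and cosine of the usual smooth step built from $e^{-1/t}$ will do.

A *scale* is a power of two $s$ with $1\le s\le n$. Put $\kappa_s=(n+1)/(4s)$. Define a central window of scale $1$, and left and right windows for each scale $s\ge2$:
$$\psi_1(\xi)=\alpha\Big(\frac\xi{\kappa_1}\Big)\alpha\Big(\frac{n+1-\xi}{\kappa_1}\Big),\qquad
\psi_s^-(\xi)=\alpha\Big(\frac\xi{\kappa_s}\Big)\beta\Big(\frac\xi{2\kappa_s}\Big),\qquad
\psi^+_s(\xi)=\psi^-_s(n+1-\xi).$$
The window $\psi_s^-$ vanishes outside $(\kappa_s,4\kappa_s)$, and its square is $\beta^2(\xi/2\kappa_s)-\beta^2(\xi/\kappa_s)$. Telescoping gives, for integers $k\ge1$ and scales $s_0\ge2$,
$$\sum_{s\ge s_0}\psi_s^-(k)^2=\beta^2(k/2\kappa_{s_0}). \tag{3}$$
It follows that the squares of all the windows sum to $1_{\{1,\dots,n\}}$ on the integers.

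Suppose $\psi$ is supported in an interval of length $8\kappa_s$ and $|\psi^{(j)}|\le C^{j+1}(j!)^2\kappa_s^{-j}$ for all $j\ge0$. Then
$$\Big|\sum_{k\in\mathbb Z}\psi(k)e(kx/m)\Big|\le C'm\exp\big(-c\sqrt{|x|/s}\big). \tag{4}$$
Indeed, integrating by parts $j$ times and optimizing in $j$ gives $|\hat\psi(t)|\le C\kappa_s e^{-c\sqrt{\kappa_s|t|}}$. Poisson summation then gives (4), because $\kappa_s\ge\max(1/4,\theta m/4s)$.

For each window $\psi$ of scale $s$, take $m_s=\lceil4\kappa_s\rceil$ equally spaced centres $x_I\in\mathbb R/m\mathbb Z$. Define
$$\varphi_I(x)=(mm_s)^{-1/2}\sum_k\psi(k)\,e\big(k(x-x_I)/m\big),\qquad s_I=s,\qquad I^*=\{x\in\mathbb Z_m:|x-x_I|\le\lambda s\}.$$
The integers in the support of $\psi$ are distinct modulo $m_s$. Hence the sum of $\varphi_I\varphi_I^*$ over these centres is the Fourier multiplier $\psi^2$. So the $O(m)$ packets $\varphi_I$ form a Parseval frame of $V_1$, and in particular $\|\varphi_I\|\le1$. By (4), $\varphi_I$ is negligible off $I^*$.

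The centres are at least $s/2$ apart. Therefore
$$\text{for a fixed window, }O(\lambda+S/s)\text{ arcs }I^*\text{ meet a given arc of length }S. \tag{5}$$

For $Q=(I_1,\dots,I_d)$, put $\varphi_Q=\bigotimes_j\varphi_{I_j}$. Its *box* is $Q^*=\prod_jI_j^*$, and its *length* is its largest scale. These packets form a Parseval frame of $V$.

A *tube* $\tau=(i,Q')$ consists of a direction $i$ and a tensor packet $Q'$ in the other $d-1$ variables. Its *width* $t$ is the largest scale in $Q'$. Writing the $i$-th coordinate first, put $\tau^*=\mathbb Z_m\times Q'^*$. There are $O(n^{d-1})$ tubes.

By (5), each point of $G$ lies in $\tilde O(1)$ of the sets $Q^*$ and $\tau^*$. So if each $u_j$ is supported in its own member of this family, Cauchy–Schwarz gives
$$\Big\|\sum_ju_j\Big\|_w^2\le\tilde O(1)\sum_j\|u_j\|_w^2. \tag{6}$$
Note also that $w$ is constant on every product of arcs that misses $\Gamma$.

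## 3. An analytic cutoff

Say that $E\subset\mathbb Z_m$ is *thin at* a one-dimensional packet $I$ if
$$\#\{a\in E:|a-x_I|\le R\}\le\lambda^{-4}R\quad\text{for every power of two }R\text{ with }s_I\le R\le m. \tag{7}$$
The next lemma erases a function on $E$ while keeping its coefficients at all left packets where $E$ is thin. This includes packets whose arcs contain $E$.

**Lemma 3.** *For every $E\subset\mathbb Z_m$ there is $b:\mathbb Z_m\to\mathbb C$ such that, for all $v\in V_1$:*

*(a) $|1-b|\le2$ everywhere, and $|b|\le3e^{-p}$ on $E$;*

*(b) $bv$ is within $\nu\|v\|$ of a function with frequencies in $[1,n+\theta m/2]$;*

*(c) $|\langle(1-b)v,\varphi_I\rangle|\le\nu\|v\|$ for every left packet $I$ at which $E$ is thin.*

*Proof.* Put $r=e^{-\lambda/m}$ and $q=1-1/p$. For $|z|<1/r$ define
$$u(z)=\frac\lambda m\sum_{a\in E}\frac1{1-rz\,e(-a/m)},\qquad h=e^{-pu},\qquad \Phi=1-\Big(\frac{1-h}{1-qh}\Big)^p.$$
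Set $b(x)=\Phi(e(x/m))$.

(a) Each term of $u$ has positive real part, so $|h|\le1$. The map $h\mapsto(1-h)/(1-qh)$ sends the unit disc to the disc with diameter $[0,2/(1+q)]$. Hence
$$|1-\Phi|\le(1-1/2p)^{-p}\le2.$$
As a function of $h$, $\Phi$ is bounded by $3$ and vanishes at $0$. The Schwarz lemma gives $|\Phi|\le3|h|$. At $z=e(a/m)$ with $a\in E$, we have $\operatorname{Re}u\ge(\lambda/m)/(1-r)\ge1$. This proves (a).

(b) By Cauchy's estimate, the $k$-th Taylor coefficient of $\Phi$ has modulus at most $3r^k$. The sum of these bounds over $k>\theta m/2$ is at most $6me^{-\lambda\theta/2}$, which is negligible.

(c) Let $s=s_I$. Write $v(x)=\tilde v(e(x/m))$, where $\tilde v$ is a polynomial with powers $1,\dots,n$. Put $W=(1-\Phi)\tilde v$ and
$$W_0(x)=W(e(x/m))=(1-b(x))v(x),\qquad W_1(x)=W(e^{-s/m}e(x/m)).$$
As in (b), the Taylor coefficients of $W$ of index at least $m$ have absolute sum at most $\nu\|v\|$. So for $1\le k\le n$, the $k$-th discrete Fourier coefficient of $W_0$ is $e^{ks/m}$ times that of $W_1$, up to an error $\nu\|v\|$. Therefore
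$$\langle W_0,\varphi_I\rangle=\langle W_1,\tilde\varphi_I\rangle+O(\nu\|v\|),$$
where $\tilde\varphi_I$ is defined like $\varphi_I$ with the window $e^{\xi s/m}\psi_s^-(\xi)$. Since $s/m\le1/(4\kappa_s)$, this window satisfies the hypothesis of (4). Thus $\tilde\varphi_I$ is negligible off $I^*$.

It remains to bound $W_1$ on $I^*$. Let $x\in I^*$ and $z=e^{-s/m}e(x/m)$. Then
$$|1-rz\,e(-a/m)|\ge c\,\frac{s+|x-a|}m\ge c\,\frac{s+|x_I-a|}{2\lambda m}.$$
Summing over dyadic ranges of $|a-x_I|$ and using (7), we obtain
$$|u(z)|\le C\lambda^2\sum_{a\in E}\frac1{s+|a-x_I|}\le C'\lambda^{-2}\log m\le\frac1{3p^2}.$$
Hence $|1-h|\le p|u|\le1/(3p)$, while $|1-qh|\ge1/p$. So $|1-\Phi(z)|\le3^{-p}$, and $|W_1|\le\nu\|v\|$ on $I^*$. ∎

The map $v\mapsto e((n+1)x/m)\,\overline{v(x)}$ preserves $V_1$ and moduli. Up to phases, it exchanges left and right packets with the same centre. So the mirror image of Lemma 3 holds for right packets, with $\bar b$ in place of $b$.

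## 4. A preconditioner for every sampling set

In this section $\Omega\subset G$ is arbitrary. Fix a power of two $\rho\ge2/\theta$. For a tube $\tau=(i,Q')$ of width $t$, put
$$E_\tau=\{a\in\mathbb Z_m:\ ([a-\lambda t,a+\lambda t]\times Q'^*)\cap\Gamma\ne\emptyset\}.$$

- A packet $Q=(I,Q')$ is a *needle* of $\tau$ if $s_I\ge\rho t$. A packet is a needle of at most one tube.
- A needle $(I,Q')$ of $\tau$ is *light* if $E_\tau$ is thin at $I$.
- The *core* $\mathcal C$ consists of the packets whose boxes meet $\Gamma$ and which are not light needles.

**Lemma 4 (stable splitting).** *Every $f\in V$ can be written as*
$$f=\sum_{\tau=(i,Q')}g_\tau\otimes\varphi_{Q'}+\sum_{Q\in\mathcal C}c_Q\varphi_Q+O(\nu\|f\|),\qquad g_\tau\in V_1, \tag{8}$$
*where*
$$\sum_\tau\|g_\tau\|^2+\sum_{Q\in \mathcal C}|c_Q|^2\le\tilde O(1)\|f\|^2, \tag{9}$$
$$\sum_\tau\|g_\tau\otimes\varphi_{Q'}\|_w^2+\Big\|\sum_{Q\in\mathcal C}c_Q\varphi_Q\Big\|_w^2\le\tilde O(1)\|f\|_w^2. \tag{10}$$

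*Proof.* Write $\|f\|_{w,X}=\|1_Xf\|_w$. Since $\|f\|_w\ge\varepsilon\|f\|$, errors of size $\nu\|f\|$ are harmless in (10).

*Step 1: the needles.* For a tube $\tau=(i,Q')$ of width $t$, put
$$f_\tau(a)=\sum_{x'}f(a,x')\overline{\varphi_{Q'}(x')}.$$
Then $f_\tau\in V_1$ and $\sum_\tau\|f_\tau\|^2=d\|f\|^2$. Also
$$|f_\tau(a)|\le\|f\|_{\{a\}\times Q'^*}+\nu\|f\|. \tag{11}$$
Let $b$ be the function that Lemma 3 gives for $E_\tau$. Define
$$g_\tau^-=\sum_{I\text{ left},\ s_I\ge\rho t}\langle bf_\tau,\varphi_I\rangle\varphi_I,\qquad
g_\tau^+=\sum_{I\text{ right},\ s_I\ge\rho t}\langle \bar bf_\tau,\varphi_I\rangle\varphi_I.$$
These lie in $V_1$ and have norm at most $3\|f_\tau\|$. We claim that
$$\|g_\tau^\pm\otimes\varphi_{Q'}\|_w\le6\|f\|_{w,\tau^*}+\nu\|f\|. \tag{12}$$

By symmetry it suffices to treat $g_\tau^-$. We may assume $\rho t\le n$, since otherwise the sum is empty. Let $H$ be the Fourier multiplier with symbol $\beta^2(|k|/2\kappa_{\rho t})$ for $-m/2<k\le m/2$. This symbol vanishes for $|k|\ge\theta m/2$.

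By (3), the multiplier that takes $bf_\tau$ to $g_\tau^-$ differs from $H$ only at frequencies in $(-\theta m/2,0]$. Since $n+\theta m/2\le m-\theta m/2$, Lemma 3(b) shows that $bf_\tau$ is negligible at those frequencies. Thus
$$g_\tau^-=H(bf_\tau)+O(\nu\|f\|).$$
We have $\|H\|\le1$, and by (4) the kernel of $H$ is negligible beyond distance $\lambda t$.

For $a\notin E_\tau$, the set $[a-\lambda t,a+\lambda t]\times Q'^*$ lies entirely inside $\Omega$ or entirely outside it. This splits the complement of $E_\tau$ into sets $Z_{\rm in}$ and $Z_{\rm out}$. Split $bf_\tau$ into three parts accordingly.

- The part on $E_\tau$ is negligible, by Lemma 3(a).
- Since $Z_{\rm in}\times Q'^*\subset\Omega$, (11) gives
$$\|H(1_{Z_{\rm in}}bf_\tau)\otimes\varphi_{Q'}\|_w\le3\sqrt{1+\varepsilon^2}\,\|f\|_{Z_{\rm in}\times Q'^*}+\nu\|f\|\le3\|f\|_{w,\tau^*}+\nu\|f\|.$$
- The function $H(1_{Z_{\rm out}}bf_\tau)\otimes\varphi_{Q'}$ is negligible on $\Omega$. Its $w$-norm is therefore at most $3\varepsilon\|f\|_{\tau^*}+\nu\|f\|\le3\|f\|_{w,\tau^*}+\nu\|f\|$.

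This proves (12). Because the sets $\tau^*$ overlap $\tilde O(1)$ times, the squares of (12) sum to $\tilde O(1)\|f\|_w^2$.

*Step 2: the remainder.* The frame expansion of $f$ gives
$$f-\sum_\tau(g_\tau^-+g_\tau^+)\otimes\varphi_{Q'}=\sum_Qc_Q\varphi_Q,\qquad c_Q=\langle\mu_Qf,\varphi_Q\rangle.$$
Here $\mu_Q=1$ if $Q$ is not a needle. For a left or right needle, $\mu_Q$ is $1-b(x_i)$ or $1-\bar b(x_i)$, with the function $b$ of its tube. In all cases $|\mu_Q|\le2$, so
$$|c_Q|\le2\|f\|_{Q^*}+\nu\|f\|,\qquad \sum_Q|c_Q|^2\le\tilde O(1)\|f\|^2.$$
For light needles, Lemma 3(c) gives $|c_Q|\le\nu\|f\|$.

If $Q^*$ misses $\Gamma$, then $w$ is constant on $Q^*$, and so
$$\|c_Q\varphi_Q\|_w\le2\|f\|_{w,Q^*}+\nu\|f\|.$$
Collect these terms by their tube in direction $1$. They then form a sum $\sum_\tau g_\tau^0\otimes\varphi_{Q'}$, with $g_\tau^0=0$ in the other directions. The frame property gives $\sum_\tau\|g^0_\tau\|^2\le\sum_Q|c_Q|^2$. By (6) and the overlap bound,
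$$\sum_\tau\|g_\tau^0\otimes\varphi_{Q'}\|_w^2\le\tilde O(1)\|f\|_w^2.$$

*Step 3: the core.* Set $g_\tau=g_\tau^-+g_\tau^++g_\tau^0$. Every packet whose box meets $\Gamma$ is a light needle or lies in $\mathcal C$, so (8) holds. We have proved (9) and the bound on the first term of (10). The bound on the second term follows from (8), (6) and the triangle inequality. ∎

The functions $b$ appear only in this proof. The algorithm never computes them.

Let $\varphi^\circ$ denote a packet truncated to its box. Define maps into $\ell^2(G)$ by
$$L_\tau g=g\otimes\varphi_{Q'}^\circ\quad(g\in V_1),\qquad L_{\mathcal C}c=\sum_{Q\in\mathcal C}c_Q\varphi_Q^\circ\quad(c\in\mathbb C^{\mathcal C}).$$
Let $j$ range over the tubes and the symbol $\mathcal C$. The preconditioner on $V$ is
$$M=\mathrm{Id}+\sum_jPL_jB_j^{-1}L_j^*,\qquad B_j=L_j^*wL_j+\varepsilon^2\,\mathrm{Id}. \tag{13}$$

**Proposition 5.** *For every $\Omega\subset G$, the ratio of the largest to the smallest eigenvalue of $MT$ is $\tilde O(1)$.*

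*Proof.* The formula for the minimum-norm solution of an underdetermined system gives
$$\langle M^{-1}f,f\rangle=\min\Big\{\|f_0\|^2+\sum_j\big(\|L_jv_j\|_w^2+\varepsilon^2\|v_j\|^2\big):\ f=f_0+\sum_jPL_jv_j\Big\}.$$
Both $L_j$ and $PL_j$ differ negligibly from the corresponding untruncated map, whose range lies in $V$. So by (6), every decomposition of $f$ satisfies
$$\|f\|_w^2\le\tilde O(1)\Big(\|f_0\|^2+\sum_j\|L_jv_j\|_w^2\Big)+\nu\sum_j\|v_j\|^2.$$
Since $\nu\le\varepsilon^2$, this gives $\langle Tf,f\rangle\le\tilde O(1)\langle M^{-1}f,f\rangle$.

Conversely, Lemma 4 supplies a decomposition with $\|f_0\|\le\nu\|f\|$. By (9), (10) and $\varepsilon\|f\|\le\|f\|_w$, it gives $\langle M^{-1}f,f\rangle\le\tilde O(1)\langle Tf,f\rangle$. ∎

## 5. Factoring the core

Now assume that $\Omega$ is $(K,D)$-regular.

**Lemma 6.** *Let $U\subset G$ be a cube of side $S$.*

*(a) The number of core packets of length at least $S$ whose boxes meet $U$ is $\tilde O(S^{D-1})$.*

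*(b) For a scale $s\le S$, the number of core packets of length $s$ whose boxes meet $U$ is $\tilde O(S^D/s)$.*

*Proof.* (a) There are $\tilde O(1)$ choices of the $d$ windows, so fix them. Let their scales be $s_1,\dots,s_d$. Let $s_i\ge S$ be the largest and $t$ the second largest.

By (5), $\tilde O(\prod_j(1+S/s_j))$ of these boxes meet $U$. If $t>S/\rho$, two factors are bounded. The count is then $\tilde O(S^{d-2})$, which suffices since $D\ge d-1$.

Suppose $t\le S/\rho$. The packets are then needles $(I,Q')$, and we must count those that are not light. There are $\tilde O(1)$ choices of $I$, and $O(\log m)$ choices of a radius $R\ge s_i\ge S$ at which (7) fails. Fix both. Consider
$$\Sigma=\sum_\tau\#\{a\in E_\tau:|a-x_I|\le R\},$$
where $\tau$ runs over the tubes in direction $i$ that have the fixed transverse windows and meet $U$.

The points of $\Gamma$ that contribute to $\Sigma$ lie in a box with one side $\tilde O(R)$ and the other sides $\tilde O(S)$. By regularity, they are covered by $\tilde O((R/S)(S/t)^D)$ cubes of side $t$. Each such cube meets $\tilde O(t^{d-2})$ of the tubes, by (5), because one transverse scale equals $t$. It contributes $\tilde O(t)$ points to each corresponding $E_\tau$. Hence
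$$\Sigma\le\tilde O\big(RS^{D-1}t^{d-1-D}\big)\le\tilde O(RS^{D-1}).$$
A tube for which (7) fails at $R$ contributes more than $\lambda^{-4}R$ to $\Sigma$. So there are $\tilde O(S^{D-1})$ such tubes.

(b) Each such box meets $\Gamma$ within distance $2\lambda s$ of $U$. Cover that part of $\Gamma$ by $\tilde O((S/s)^D)$ cubes of side $s$, and apply (a) to each. ∎

**Lemma 7.** *In a suitable order of the unknowns, $B_{\mathcal C}$ has a Cholesky factor with $\tilde O(m^D+m^{2(D-1)})$ nonzero entries. The order and the factor can be computed from $B_{\mathcal C}$ in $\tilde O(m^d+m^{3(D-1)})$ operations.*

*Proof.* An off-diagonal entry of $B_{\mathcal C}$ vanishes unless the two boxes intersect.

*The tree.* The root is the torus $G$. Cut it open along $d$ coordinate hyperplanes to obtain its only child, a cube. Cut every later node perpendicular to a longest side, within the middle third of that side. All cuts pass between grid points. The ratios of the sides of a node stay at most $3$.

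Pass each core packet down the tree, and assign it to the first node whose cut crosses its box. An arc that is the whole circle counts as crossed by every cut in its coordinate. Discard the nodes that no packet reaches. Every remaining node meets $\Gamma$, and the depth is $O(\log m)$.

Consider a node $X$ with longest side $S_X$. There are at least $cS_X$ admissible positions for each cut. The box of a packet of length $s$ is crossed at $O(\lambda s)$ of them. Choose the position that crosses the fewest boxes. By averaging and Lemma 6, the number $\omega_X$ of packets assigned to $X$ satisfies
$$\omega_X\le\tilde O(S_X^{D-1})+\sum_{s<S_X}\tilde O(S_X^D/s)\,\frac{\lambda s}{S_X}=\tilde O(S_X^{D-1}). \tag{14}$$
The best positions are found with running sums, in $\tilde O(m^d)$ operations in total.

For $S$ a power of two, *generation $S$* consists of the nodes with $S\le S_X<2S$. Their volumes are comparable to $S^d$, and each bisection reduces volume by a fixed factor. So each point lies in $O(1)$ nodes of a generation. Consequently, generation $S$ has $O((m/S)^D)$ nodes, and the box of a packet of length less than $S$ meets $\tilde O(1)$ of them.

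*Elimination.* Eliminate the packets of children before those of their parents. When the packets of $X$ are eliminated, they are coupled only to packets whose boxes meet $X$ and which are assigned to $X$ or an ancestor of $X$. This follows by induction: unrelated nodes are disjoint, and eliminating a descendant $X'$ creates entries only between packets whose boxes meet $X'\subset X$.

Let $F_X$ be the number of these packets. The factor has at most $\sum_XF_X^2$ entries, and computing it costs $O(\sum_XF_X^3)$.

Let $X$ be in generation $S$, and let $Y$ be $X$ or an ancestor of $X$. Let $\omega_{Y,X}$ count the packets assigned to $Y$ that have length less than $S$ and whose boxes meet $X$. Lemma 6(a) and the overlap bound above give
$$F_X\le\tilde O(S^{D-1})+\sum_Y\omega_{Y,X},\qquad \sum_{X\text{ in generation }S}\omega_{Y,X}\le\tilde O(\omega_Y).$$
Each node has $O(\log m)$ ancestors, and there are $O(\log m)$ generations. So for $j=2,3$, using (14),
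$$\sum_XF_X^j\le\tilde O\Big(\sum_YS_Y^{j(D-1)}\Big)\le\tilde O\Big(\sum_S(m/S)^DS^{j(D-1)}\Big)=\tilde O\big(m^D+m^{j(D-1)}\big).$$
This proves both bounds. ∎

## 6. Proof of Theorem 1

The boxes and tubes have total size $\tilde O(N)$. The setup has four steps.

1. Tabulate the $O(m)$ one-dimensional packets by FFT. This costs $\tilde O(m^2)$.
2. Scan the boxes and tubes to find the boxes that meet $\Gamma$ and the sets $E_\tau$. Test (7) with running sums. This determines $\mathcal C$ in $\tilde O(N)$ operations.
3. For each tube, compute the function $\varepsilon^2+\sum_{x'}w(\cdot,x')|\varphi^\circ_{Q'}(x')|^2$ and its DFT. In the Fourier basis of $V_1$, $B_\tau$ is the positive definite $n\times n$ Toeplitz matrix with this symbol. The total cost is $\tilde O(N)$.
4. Assemble $B_{\mathcal C}$. Each grid point contributes to $\tilde O(1)$ entries, so this costs $\tilde O(N)$. Factor it by Lemma 7.

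The total setup cost is $\tilde O(n^d+n^{3(D-1)})$.

Applying $T$, $P$ and all the maps $L_j,L_j^*$ costs $\tilde O(N)$. In (13), $P$ is applied once, to the whole sum. A positive definite Toeplitz system of order $n$ can be solved in $O(n\log^2n)$ operations [16], and there are $O(n^{d-1})$ tubes. By Lemma 7, one application of $M$ therefore costs $\tilde O(n^d+n^{2(D-1)})$.

Run conjugate gradients on $Tf=Py$ with preconditioner $M$, starting from zero. By Proposition 5 and the standard Chebyshev bound, $\tilde O(\log(1/\eta))$ steps reduce the error in the $T$-norm by the factor $\eta$. That norm is $\|\cdot\|_w$. ∎

## 7. Proof of Theorem 2

We glue local fits with a partition of unity, as in [9]. Here the partition is nonnegative and band-limited, and it also supplies the weights of the local problems. Convexity then shows that gluing does not increase the objective.

If $\Delta$ is below a fixed constant, solve (1) directly in $O(N^3)=O((n/\Delta)^{2d}N)$ operations. Otherwise let $s$ be the smallest scale with $2\kappa_s\le\Delta$. Then $s=O(n/\Delta)$ and $\kappa_{4s}>\Delta/16$ is large. So $4s$ is a scale, and the window $\psi=\psi^-_{4s}$ is at least $\frac12$ at some integer.

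Take the $O((n/s)^d)$ tensor packets that have the window $\psi$ in every coordinate. Their squared moduli sum to the constant $(m^{-1}\sum_k\psi(k)^2)^d\ge(4m)^{-d}$. Dividing by this constant gives functions $\pi_a\ge0$ with $\sum_a\pi_a=1$. Each $\pi_a$ has frequencies in $(-\kappa_s,\kappa_s)^d$ and is negligible outside a box $U_a$ with sides $\tilde O(s)$.

Call a packet *short* if its length is at most $s$. Short packets have frequencies in $(\kappa_s,n+1-\kappa_s)^d$, so $\pi_a\varphi_Q\in V$ for each of them. All other packets are orthogonal to $V^{(\Delta)}$, because $4\kappa_{2s}\le\Delta$.

Define
$$J_a(g)=\sum_x\pi_a(x)\big(1_\Omega(x)|g(x)-y(x)|^2+\varepsilon^2|g(x)|^2\big),$$
so that $\sum_aJ_a=J$. Let $J_a^\circ$ be the same sum restricted to $U_a$, and put $\zeta=e^{-p/2}$.

For each $a$, let $g_a=\sum c_Q\varphi_Q$ minimize $J_a^\circ(g_a)+\zeta\|c\|^2$, where $Q$ runs over the short packets whose boxes meet $U_a$. This least squares problem has $\tilde O(s^d)$ rows and unknowns. Solving all of them costs $\tilde O((n/s)^ds^{3d})=\tilde O(s^{2d}N)$.

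Comparison with $c=0$ gives $\|c\|^2\le\|y\|^2/\zeta$. Hence
$$J_a(g_a)\le J_a^\circ(g_a)+\nu\zeta^{-1}\|y\|^2.$$
Let $v$ minimize $J$ on $V^{(\Delta)}$, so that $\|v\|\le\|y\|/\varepsilon$. The coefficients $c_Q=\langle v,\varphi_Q\rangle$ reproduce $v$ on $U_a$ up to $\nu\|y\|$, and they have norm at most $\|v\|$. Comparison with them gives
$$J_a^\circ(g_a)\le J_a(v)+(\nu+\zeta\varepsilon^{-2})\|y\|^2.$$

The function $F=\sum_a\pi_ag_a$ lies in $V$. By Jensen's inequality at each grid point,
$$J(F)\le\sum_aJ_a(g_a)\le J(v)+C(m/\varepsilon)^Ce^{-p/2}\|y\|^2.$$

The algorithm outputs $f=P\sum_a1_{U_a}\pi_ag_a$, which can be formed within the stated cost. It differs from $F$ by at most $\nu\zeta^{-1/2}\|y\|$, so the last bound also holds for $J(f)$ with a larger $C$. For $C_0$ large, the error term is at most $\frac12\varepsilon^3\|y\|^2$. By (2), this is at most $\varepsilon J(v)$. ∎

## References

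1. R. Matthysen, D. Huybrechs, *Function approximation on arbitrary domains using Fourier extension frames*, SIAM J. Numer. Anal. 56 (2018); arXiv:1706.04848.
2. R. Matthysen, D. Huybrechs, *Fast algorithms for the computation of Fourier extensions of arbitrary length*, SIAM J. Sci. Comput. 38 (2016).
3. M. Lyon, *A fast algorithm for Fourier continuation*, SIAM J. Sci. Comput. 33 (2011).
4. V. Coppé, D. Huybrechs, R. Matthysen, M. Webb, *The AZ algorithm for least squares systems with a known incomplete generalized inverse*, arXiv:1912.03648.
5. Y. Li, J. Liu, *A superfast direct solver for the 2D type-II inverse nonuniform discrete Fourier transform based on hierarchically semiseparable matrices*, arXiv:2607.00928.
6. B. Adcock, D. Huybrechs, *Frames and numerical approximation II: generalized sampling*, arXiv:1802.01950.
7. O. P. Bruno, J. Paul, *Two-dimensional Fourier continuation and applications*, SIAM J. Sci. Comput. 44 (2022).
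8. O. P. Bruno, A. Yang, *Two dimensional Fourier continuation for domains with corners*, arXiv:2604.22111.
9. F. Fryklund, E. Lehto, A.-K. Tornberg, *Partition of unity extension of functions on complex domains*, arXiv:1712.08461.
10. Z. Zhao, Y. Wang, *A patchwise local Fourier extension method for function approximation on general two-dimensional domains*, arXiv:2605.09484.
11. A. Kulikov, M. Dam Larsen, *Sharp estimates for eigenvalues of localization operators with applications to area laws*, arXiv:2603.23832.
12. A. Azimifard, *Plunge bounds for Fourier concentration operators: geometry, smoothing, and wave packets*, arXiv:2610.09406.
13. A. Israel, A. Mayeli, *On the eigenvalue distribution of spatio-spectral limiting operators in higher dimensions*, Appl. Comput. Harmon. Anal. 70 (2024).
14. J. Xu, *Iterative methods by space decomposition and subspace correction*, SIAM Rev. 34 (1992).
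15. A. George, *Nested dissection of a regular finite element mesh*, SIAM J. Numer. Anal. 10 (1973).
16. R. R. Bitmead, B. D. O. Anderson, *Asymptotically fast solution of Toeplitz and related systems of linear equations*, Linear Algebra Appl. 34 (1980).
17. S. V. Kislyakov, *Interpolation of $H^p$-spaces: some recent developments*, Israel Math. Conf. Proc. 13 (1999).
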